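\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{On the classification of nonsingular binary tensors over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonsingular tensors are the higher order analogues of finite semifields. We
classify the nonsingular tensors of format $2\times\cdots\times2$, with any
number of factors, over every field $\mathbb F_q$ with $q\ge13$. Each one is an
iterated composition of twisted Moore determinants and members of two
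exceptional families, of orders six and seven. In particular, an indecomposable
nonsingular tensor of order $k\ge3$ exists if and only if $k\le q$. The proof
represents a tensor by a maximal totally isotropic subspace of a Hermitian
space, and then by a $3\times3$ Hermitian matrix of binary forms.

\medskip\noindent\textbf{Keywords:} nonsingular tensor, finite semifield,
Hermitian form, principal minor, Moore determinant.
\end{abstract}

\section{Introduction}

In this paper we determine the nonsingular tensors of format
$2\times\cdots\times2$ over $\mathbb F_q$, for $q\ge13$ and any number $k$ of
factors. Nonsingular tensors were introduced by Knuth \cite{Knuth}, and for
$k=3$ they correspond to semifields; see \cite{Lavrauw}. By Dickson
\cite{Dickson}, field multiplication is the only example of format
$2\times2\times2$. Coolsaet \cite{Cool1,Cool2} began the classification for
$k=4$, and Lia and Sheekey \cite{LS} reduced the case of $12$-rank four to a
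problem on disjoint hyperbolic quadrics. We know of no classification for any
$k\ge5$.

Nonsingular tensors can be composed, so the task is to find the indecomposable
ones. We prove that they come from a single determinant, the twisted Moore
determinant, apart from one family of order six and one of order seven (Theorem
\ref{main}). The determinant is familiar from linearised Reed--Solomon codes
\cite{MP}, while the exceptional families appear to be new. The statement is
similar in shape to the description of multary quasigroups of order four by
Krotov and Potapov \cite{KP}. The proof uses two theorems on principal minors.
One is due to Al Ahmadieh and Vinzant \cite{AV}. The other is due to
Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}, and extends a theorem of Loewy
\cite{Loewy}.

In Section \ref{sec:model} we set up a Hermitian model for our tensors. In
Section \ref{sec:tight} we show that certain systems of Hermitian forms contain
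a form of rank one. We use this in Section \ref{sec:matrix} to place the factors
of an indecomposable tensor at distinct points of $\PG(1,q)$. The classification
is carried out in Section \ref{sec:class}, and in Section \ref{sec:sharp} we
show that both exceptional families are needed. The proof of one factorisation
lemma is left to the Appendix.

\section{A Hermitian model for binary tensors}\label{sec:model}

Throughout, $q\ge13$, $F=\mathbb F_q$ and $K=\mathbb F_{q^2}$. We write $\bar
x=x^q$, $\N(x)=x\bar x$ and $\Tr(x)=x+\bar x$, and fix $\theta\in K^*$ with
$\bar\theta=-\theta$. Conjugation acts on polynomials through their
coefficients. Hermitian forms are linear in the first argument, and $B^*=\bar
B^T$.

\subsection{Nonsingularity and composition}

A \emph{binary tensor of order $k$} is a multilinear form
$T:V_1\times\dots\times V_k\to F$ with $\dim V_m=2$. The elements of
$S=\{1,\dots,k\}$ are its \emph{slots}. Two tensors are \emph{equivalent} if
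they differ by linear bijections in the slots and a permutation of the slots.

The tensor $T$ is \emph{nonsingular} if inserting nonzero vectors in all slots
but one always leaves a nonzero linear form. It is enough to test one choice of
the free slot. Indeed, the conditions for slots $i$ and $j$ both say that
inserting nonzero vectors in the other $k-2$ slots leaves an invertible matrix.

We call $T$ \emph{decomposable} if $S=I\sqcup J$ with $|I|,|J|\ge2$ and
$T=\langle T_1(x_I),T_2(x_J)\rangle$, where $T_1,T_2$ are multilinear maps to a
two-dimensional space and to its dual. Equivalently, the flattening of $T$ along
$I\sqcup J$ has rank at most two. We then call $T$ a \emph{composition} of $T_1$
and $T_2$, regarded as tensors of orders $|I|+1$ and $|J|+1$. It is nonsingular
if and only if both of them are.

\subsection{Principal minors}

For a square matrix $B$ put $f_B=\det(X+B)$, where $X=\diag(x_1,x_2,\dots)$. The
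matrix is \emph{irreducible} if no simultaneous permutation of its rows and
columns makes it block triangular. A \emph{cut} is a partition of the indices
into two sets of size at least two for which both off-diagonal blocks have rank
one. The corresponding \emph{cut-transpose} is
\begin{equation}\label{ct}
\begin{pmatrix}B_1&ab^T\\ cd^T&B_2\end{pmatrix}\longmapsto
\begin{pmatrix}B_1&ac^T\\ bd^T&B_2^T\end{pmatrix}.
\end{equation}

\begin{result}[{\cite[Section 5]{AV}}]\label{AV}
Let $f\in F[x_1,\dots,x_k]$ be multiaffine, with coefficient $1$ at $x_1\cdots
x_k$. Then $f=f_A$ for a Hermitian matrix $A$ over $K$ if and only if, for all
$i\ne j$, the polynomial $\partial_if\,\partial_jf-f\,\partial_i\partial_jf$
equals $\beta\bar\beta$ for some polynomial $\beta$ over $K$.
\end{result}

\begin{result}[{\cite[Section 1 and Theorem 1.1]{CGGR}}]\label{CGGR}
Let $B$ be irreducible and $f_B=f_{B'}$. Then $B'$ is irreducible, and a
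possibly empty sequence of cut-transposes takes $B$ to a matrix diagonally
similar to $B'$ or to its transpose.
\end{result}

The next lemma is proved in the Appendix. It is the reason for the hypothesis
$q\ge13$.

\begin{lemma}\label{norm}
Let $\Delta$ be a form over $F$ of degree two in each of $r$ pairs of variables,
with no zero on $\PG(1,q)^r$. Then $\Delta=\beta\bar\beta$ for a multilinear
form $\beta$ over $K$.
\end{lemma}

\begin{proposition}\label{herm}
Let $T$ be nonsingular, and let $a_m,b_m$ be bases of the $V_m$ with
$T(b_1,\dots,b_k)=1$. Then $T(a_1+x_1b_1,\dots,a_k+x_kb_k)=f_A$ for a Hermitian
matrix $A$.
\end{proposition}
\begin{proof}
Up to sign, the polynomial in Result \ref{AV} is the determinant of the
$2\times2$ matrix left in slots $i,j$. Lemma \ref{norm} applies to it.
\end{proof}

\subsection{Lagrangians}

Let $E_1,\dots,E_k$ be two-dimensional nondegenerate Hermitian spaces, with
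forms $h_m(x)=\langle x,x\rangle$. The isotropic points of $E_m$ form a Baer
subline. Thus the isotropic vectors are the multiples of the vectors in a
two-dimensional $F$-subspace $V_m$, which is unique up to a scalar. Let $E_I$ be
the orthogonal sum of the $E_m$ with $m\in I$, and put $E=E_S$.

A \emph{Lagrangian} is a totally isotropic subspace $L\le E$ of dimension $k$.
Given a basis $\ell^1,\dots,\ell^k$ of $L$, put
\[
T_L(x_1,\dots,x_k)=\det\big(\langle x_m,\ell^i_m\rangle\big)_{i,m}
\qquad(x_m\in V_m).
\]
For suitable bases $a_m,b_m$ of the $V_m$ with $\langle a_m,b_m\rangle=\theta$,
the Lagrangian is the graph
\[
L=\Big\{\sum_m\big(y_ma_m-(Ay)_mb_m\big):y\in K^k\Big\}
\]
of a Hermitian matrix $A$. Then $T_L(a_1+x_1b_1,\dots,a_k+x_kb_k)$ is a nonzero
multiple of $f_A$. We scale $T_L$ so that it takes values in $F$. By Proposition
\ref{herm}, every nonsingular binary tensor is some $T_L$.

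Put $L_I=L\cap E_I$ and $\rho(I)=|I|-\dim L_I$. Since $L=L^\perp$, the
projection of $L$ to $E_I$ is $L_I^\perp$. If $S=I\sqcup J$, then
$\rho(I)=\rho(J)$ is the rank of the off-diagonal blocks of $A$. We call the
partition a \emph{cut} of $L$ if $|I|,|J|\ge2$ and $\rho(I)\le1$. A vector
$\ell\in E$ is \emph{null} if $h_m(\ell_m)=0$ for every $m$.

\begin{lemma}\label{dict}
\textup{(a)} For any slot $m$, the tensor $T_L$ is nonsingular if and only if
$L_{S\setminus m}$ contains no nonzero null vector. In that case $L_{\{m\}}=0$
for all $m$.

\textup{(b)} A nonsingular $T_L$ is decomposable if and only if $L$ has a cut.
\end{lemma}
\begin{proof}
(a) For nonzero $x_i\in V_i$, we have $T_L(x)=0$ exactly when $L$ meets
$\bigoplus Kx_i$. Fix the $x_i$ with $i\ne m$. The space
$L\cap(E_m\oplus\bigoplus_{i\ne m}Kx_i)$ is nonzero, and its projection to
$E_m$ is totally isotropic. If the projection is injective, then $T_L$ vanishes
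for just one point $\langle x_m\rangle$. Otherwise it vanishes for all $x_m$.
This proves the criterion. The last claim holds because the vectors of
$L_{\{m\}}$ are null.

(b) Suppose $\rho(I)\le1$. Extend bases of $L_I$ and $L_J$ to a basis of $L$.
The Laplace expansion of $T_L$ along the columns in $I$ then has at most two
terms, so $T_L$ is decomposable.

Conversely, let $T_L$ decompose along $I\sqcup J$, and pick $i\in I$, $j\in J$.
By nonsingularity, the off-diagonal entries of $A$ are nonzero. Form a Hermitian
matrix $A'$ by replacing the block $A_{IJ}$ with the rank one block
$A_{Ij}A_{iJ}/A_{ij}$. The flattenings of $f_A$ and $f_{A'}$ have rank at most
two. As $A$ and $A'$ agree on $I\cup\{j\}$ and on $J\cup\{i\}$, these
flattenings share two rows and two columns, which meet in a block of determinant
$-\N(A_{ij})\ne0$. Hence $f_A=f_{A'}$. Since $A'$ has a cut, so does $A$, by
Result \ref{CGGR}.
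\end{proof}

\section{Hermitian forms without common zeros}\label{sec:tight}

Let $\mathcal H$ be an $F$-space of Hermitian forms on $K^d$ with no common
nonzero zero. The Chevalley--Warning theorem gives $\dim\mathcal H\ge d$. We
call $\mathcal H$ \emph{tight} if equality holds.

\begin{proposition}\label{rankone}
A nonzero tight system spanned by forms of rank at most two contains a form of
rank one.
\end{proposition}
\begin{proof}
We use induction on $d$. We may assume that there is a basis $h_1,\dots,h_d$ of
forms of rank two, say $h_m=\theta(y_m\bar w_m-\bar y_mw_m)$ with $y_m,w_m$
linear. The $y_m$ have no common nonzero zero, so they are coordinates and
$w=By$ for a matrix $B$. The absence of common zeros of the $h_m$ says precisely
that $f_B$, homogenised in each variable, has no zero on $\PG(1,q)^d$. In
particular $B_{mm}\notin F$.

If $B$ is reducible, there is a proper nonempty set $I$ such that the $h_m$ with
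$m\in I$ involve only the $y_m$ with $m\in I$. They form a tight system on
$K^I$, because $f_{B_{II}}$ divides $f_B$, and induction applies. So assume that
$B$ is irreducible.

The tensor $\Tr(x_0f_B)$, with $x_0\in K$, is nonsingular of order $d+1$. Apply
Proposition \ref{herm} to it, keeping the coordinates $x_1,\dots,x_d$, and
expand the determinant along the new row and column. This gives a Hermitian
matrix $A$ and a vector $\eta$ such that $f_B$ is a $K$-linear combination of
$f_A$ and $\eta^*\mathrm{adj}(X+A)\eta$. Comparing leading coefficients,
\[
f_B=f_{B'},\qquad B'=A+\kappa\eta\eta^*.
\]
Here $\kappa\notin F$ and $\eta\ne0$, so $B'-B'^*$ has rank one.

Consider the property of being diagonally similar to a matrix $C$ for which
$C-C^*$ has rank one. It is preserved by transposition. We claim that, for
matrices with no diagonal entry in $F$, it is also preserved by cut-transposes.
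These respect diagonal similarity, so let $C$ be the left side of \eqref{ct},
with $C-C^*=\theta\xi\xi^*$ and $\xi=(\xi_1,\xi_2)$. All entries of $\xi$ are
nonzero, and
\[
ab^T-\bar d\,c^*=\theta\xi_1\xi_2^*.
\]
Hence these three matrices of rank one share their row space or their column
space. In the first case we can normalise $b=\bar\xi_2$ and $c=\xi_2$, so that
$a-\bar d=\theta\xi_1$. The cut-transpose $C'$ then satisfies
$C'-C'^*=\theta\xi'\xi'^*$ with $\xi'=(\xi_1,\bar\xi_2)$. Exchanging the two
blocks turns the second case into the first and replaces $C'$ by its transpose.
This proves the claim.

By Result \ref{CGGR}, we now have $B=D^{-1}CD$ with $D$ diagonal and $C-C^*$ of
rank one. The form $\sum_m\N(D_{mm})h_m=\theta(Dy)^*(C^*-C)(Dy)$ has rank one.
\end{proof}

\begin{corollary}\label{pencil}
A tight system on $K^2$ is spanned by $\N(y_1)$ and $\N(y_2)$ in suitable
coordinates.
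\end{corollary}
\begin{proof}
It contains some $\N(y_1)$. Another member is nonzero on the line $y_1=0$, and
we complete the square in it.
\end{proof}

\section{Tensors and matrices of binary forms}\label{sec:matrix}

Let $R_j$ be the space of forms of degree $j$ in $K[u,v]$, with $R_j=0$ for
$j<0$. Suppose that $t_1,\dots,t_k\in F^2$ represent distinct points. By
Reed--Solomon duality, there are $c_m\in F^*$ such that the evaluation code of
$R_j$ has dual $\{(c_mf(t_m))_m:f\in R_{k-2-j}\}$ for every $j$.

\begin{definition}
Let $d_1\ge d_2\ge d_3\ge0$ have sum $k-3$, and put
$\Gamma_j=\bigoplus_iR_{d_i-j}$. Let $g$ be a $3\times3$ Hermitian matrix with
$g_{ij}\in R_{k-2-d_i-d_j}$, and write $g(f)=\sum f_ig_{ij}\bar f_j$. We call
$g$ \emph{admissible} if
\begin{itemize}
\item $\det g\in R_k$ has $k$ simple zeros $t_1,\dots,t_k$ in $\PG(1,q)$;
\item $g(f)\ne0$ for every nonzero $f\in\Gamma_1$.
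\end{itemize}
In that case let $E_m$ be $K^3$ modulo the radical of $g(t_m)$, with the form
$c_mg(t_m)$. Let $L_g\le E$ be the image of $\Gamma_0$ under
$f\mapsto(f(t_m))_m$.
\end{definition}

\begin{proposition}\label{converse}
If $g$ is admissible, then $L_g$ is a Lagrangian and $T_g:=T_{L_g}$ is
nonsingular.
\end{proposition}
\begin{proof}
If $f\in\Gamma_0$ has image zero, the entries of $fg$ have degree less than $k$
and vanish at every $t_m$. Thus $f=0$, and $\dim L_g=k$. The choice of the $c_m$
makes $L_g$ totally isotropic.

Suppose that the image of $f$ is null and vanishes in slot $k$. Then $g(f)\in
R_{k-2}$ has $k$ zeros, so $g(f)=0$. Moreover $f(t_k)$ lies in the radical of
$g(t_k)$. If $f(t_k)\ne0$, then $g(f)$ has a simple zero at $t_k$, because $\det
g$ does. This is impossible, so $f$ is a linear form over $F$ times some
$f'\in\Gamma_1$ with $g(f')=0$. Hence $f=0$, and Lemma \ref{dict} applies.
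\end{proof}

We now work towards the converse. Let $T_L$ be nonsingular. Any nonzero vectors
$t_m\in F^2$ give an action of $K[u,v]$ on $E$, namely
$(f\ell)_m=f(t_m)\ell_m$. Let $\pi_m$ be a nonzero linear form over $F$
vanishing at $t_m$, and put
\[
M_j=\{\ell\in E:R_j\ell\subseteq L\}.
\]

\begin{lemma}\label{bound}
Suppose that the points $t_m$ are distinct. Fix $J\subseteq S$ and put
$\mu_j=\dim(M_j\cap E_J)$.
\begin{enumerate}
\item[\textup{(a)}] For $j\ge1$, the space $M_j$ contains no nonzero null
vector, and $\mu_j\le\max(0,|J|-2j-1)$.
\item[\textup{(b)}] For $j\ge0$ we have
$\mu_j-\mu_{j+1}\ge\mu_{j+1}-\mu_{j+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\ell\in M_j$ is null, so is $\pi_m^j\ell\in L_{S\setminus m}$. Thus
$\pi_m^j\ell=0$ for all $m$, and $\ell=0$. On $M_j$ we have $\sum_mf(t_m)h_m=0$
for all $f\in R_{2j}$. So on $M_j\cap E_J$ the $h_m$ span a space of dimension
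at most $\max(0,|J|-2j-1)$. Now apply the Chevalley--Warning theorem.

(b) The maps $\ell\mapsto(v\ell,u\ell)$ and $(\ell',\ell'')\mapsto
u\ell'-v\ell''$ give an exact sequence
\begin{equation}\label{koszul}
0\to M_{j+2}\to M_{j+1}\oplus M_{j+1}\to M_j.
\end{equation}
It remains exact on intersecting with $E_J$.
\end{proof}

\begin{theorem}\label{matrix}
Let $T_L$ be nonsingular and indecomposable, of order $k\ge4$. Then $L=L_g$ for
an admissible $g$. Moreover $M_1=\Gamma_1$ and $M_2=\Gamma_2$.
\end{theorem}
\begin{proof}
We first find the points. On the $(k-2)$-dimensional space $L_{S\setminus k}$,
the forms $h_1,\dots,h_{k-1}$ have sum zero and no common nonzero zero. So they
span a tight system. By Proposition \ref{rankone}, some
$\sum_{m<k}\epsilon_mh_m$ has rank one there. The $\epsilon_m$ are not all
equal. Put $t_m=(1,\epsilon_m)$ for $m<k$, and $t_k=(0,1)$.

Let $\ell$ lie in the radical of this form. Then $(\epsilon_m\ell_m)_{m<k}$ is
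orthogonal to $L_{S\setminus k}$, so it extends to a vector of $L$, with last
coordinate $w$ say. It follows that $(\ell_1,\dots,\ell_{k-1},w)\in M_1$. Hence
$\dim M_1\ge k-3$.

Let $I$ be the set of all slots lying at the point $t_m$, and let $J$ be its
complement. Note that $|I|\le k-2$. Multiplication by $\pi_m$ maps $M_1$ into
$L_J$ with kernel $L_I$. Therefore
\[
k-3\le\dim L_I+\dim L_J=k-2\rho(I).
\]
Since $L$ has no cut, $|I|=1$. So the points are distinct, and Lemma \ref{bound}
gives $\dim M_1=k-3$.

Next we find generators. Every nontrivial combination of the maps $u,v:M_1\to L$
is injective, even over the algebraic closure, because $L_{\{m\}}=0$. By
Kronecker's normal form, this pencil is a direct sum of three multiplication
pencils $R_{d_i-1}\to R_{d_i}$, with $\sum d_i=k-3$. The $m$th coordinate of the
embedding $R_{d_i}\to L$ kills $\pi_mR_{d_i-1}$. So this embedding is $f\mapsto
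fe_i$ for some $e_i\in E$. The map $f\mapsto\sum f_ie_i$ thus identifies
$\Gamma_0$ with $L$ and $\Gamma_1$ with $M_1$. By \eqref{koszul}, it also
identifies $\Gamma_2$ with $M_2$.

Since $L$ is totally isotropic, Reed--Solomon duality gives $\langle
e_{i,m},e_{j,m}\rangle=c_mg_{ij}(t_m)$ for a Hermitian matrix $g$ with entries
of the required degrees. As $L$ projects onto $E_m$, the matrix $g(t_m)$ has
rank two, and $E_m$ is $K^3$ modulo its radical. By Lemma \ref{bound}(a),
$g(f)\ne0$ for nonzero $f\in\Gamma_1$.

It remains to show that $\det g\ne0$. Otherwise the adjugate of $g$ is Hermitian
of rank one, so it is a polynomial multiple of $\xi^*\xi$ for a primitive row
vector $\xi$ with $\xi g=0$. The diagonal entries of the adjugate have degrees
$2d_i+2$. Hence a nonzero multiple of $\xi$ lies in $\Gamma_{-1}$, and it maps
to zero in $E$. But the image of $\Gamma_{-1}$ is $R_1L=M_1^\perp$, which has
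dimension $k+3=\dim\Gamma_{-1}$. This is a contradiction.
\end{proof}

\section{The classification}\label{sec:class}

In this section $L$, $g$ and the $e_i$ are as in Theorem \ref{matrix}. We are
free to change the coordinates $u,v$ over $F$ and to change the generators
$e_i$.

\subsection{Moore tensors}

Let $\lambda_1,\dots,\lambda_r\in K^*$ have distinct norms $t_1,\dots,t_r$. Put
$\tau_m(x)=\lambda_m\bar x$, so that $\tau_m^2(x)=t_mx$. The \emph{twisted Moore
determinant} is
\[
W(x_1,\dots,x_r)=\det\big(\tau_m^i(x_m)\big)_{0\le i<r,\ 1\le m\le r}
\qquad(x_m\in K).
\]
It does not vanish when all $x_m\ne0$; compare \cite{MP}. Indeed, a relation
between the rows reads $f_1(t_m)x_m+f_2(t_m)\lambda_m\bar x_m=0$ for polynomials
$f_1,f_2$. Then $f_1\bar f_1-tf_2\bar f_2$ is a nonzero polynomial of degree
less than $r$ with $r$ roots, which is impossible.

So $\Tr(x_0W)$ is a nonsingular tensor of order $r+1$, and $\Tr(cW)$ is one of
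order $r$ for each $c\in K^*$. We call these \emph{Moore tensors}.

To describe their Lagrangians, let $J=\{1,\dots,r\}$. Choose $c_m\in F^*$ with
$\sum_Jc_mt_m^i=0$ for $0\le i\le r-2$. Give $E_m$ a basis $e_{1,m},e_{2,m}$
with Gram matrix $c_m\diag(1,-t_m)$. In $E_J$ put
\[
s_{2j}=(t_m^je_{1,m})_m,\qquad s_{2j+1}=(t_m^je_{2,m})_m,\qquad
P=\langle s_0,\dots,s_{r-2}\rangle.
\]
Then $P^\perp=\langle s_{-1},\dots,s_{r-1}\rangle$. Identify $x\in K$ with the
isotropic vector $c_m^{-1}(xe_{1,m}-\lambda_mt_m^{-1}\bar xe_{2,m})$. This gives
$\langle x,s_{i,m}\rangle=\tau_m^i(x)$. Hence the rows $s_0,\dots,s_{r-1}$ have
determinant $W$, and the rows $s_{-1},\dots,s_{r-2}$ have determinant $\overline
W/\prod\bar\lambda_m$.

It follows that the Lagrangians of $E_J$ containing $P$ give the tensors
$\Tr(cW)$. Likewise, a Lagrangian of $E_0\oplus E_J$ meeting $E_J$ exactly in
$P$ gives $\Tr(x_0W)$, up to equivalence, as we see by expanding along column
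$0$. Such a Lagrangian exists: take $E_0=P^\perp/P$ with the negated form.

\begin{proposition}\label{moore}
If $d_3=0$, then $T_L$ is equivalent to a Moore tensor.
\end{proposition}
\begin{proof}
Admissibility gives $g_{11}\ne0$, so $2d_1\le k-2$. Let $g'$ be the upper left
$2\times2$ block of $g$.

If $k$ is odd, then $d_1=d_2=(k-3)/2$. The entries of $g'$ are linear, and its
coefficients form a tight system. By Corollary \ref{pencil} we may take
$g'=\diag(u,-v)$.

If $k$ is even, then $d_1=k/2-1$ and $d_2=k/2-2$. Now $g_{11}$ is a constant, so
we may take $g=(1)\oplus\gamma$. We claim that the quadratic form $g_{22}$ can
be assumed to have two simple rational zeros. If $k\ge6$ and it does not, then
$-g_{22}=\pi\bar\pi$ for some $\pi\in R_1$. This gives $g(\pi f_2,f_2,0)=0$,
against admissibility. If $k=4$, choose $e_2$ in the radical of $\gamma(t_1)$.
Then $g_{22}$ has a simple zero at $t_1$. So in both cases we may take
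$g'=\diag(1,-uv)$.

Let $J$ be the set of slots at which $uv\ne0$, and let $r=|J|\ge k-2$. In each
slot outside $J$, the space $L'=R_{d_1}e_1\oplus R_{d_2}e_2$ has
one-dimensional image, since $g'$ has rank one there. Thus $\dim(L'\cap E_J)\ge
r-1$. As $L$ has no cut, $r\ge k-1$. By symmetry, we may assume that a slot
outside $J$ lies at $u=0$.

Now set $u=1$ and $v=t$. The generators of $L'$ restrict to $s_0,\dots,s_{k-2}$
on $J$, and only the last of them can be nonzero outside $J$. Hence $L$ contains
$P$, and $L_J=P$ if $r=k-1$. So $L$ is one of the Lagrangians described above.
\end{proof}

\subsection{The exceptional tensors}

\begin{definition}\label{exc}
An \emph{exceptional matrix} is a matrix
\[
g_6=\begin{pmatrix}p_0&ap_2&bp_1\\ \bar ap_2&p_1&0\\ \bar bp_1&0&p_2\end{pmatrix}
\qquad\text{or}\qquad
g_7=\begin{pmatrix}\alpha&0&0\\0&p_1&a\alpha\pi^2\\0&\bar a\alpha\pi^2&p_2\end{pmatrix}
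\]
whose determinant has six, respectively seven, simple zeros in $\PG(1,q)$. Here
$a,b\in K$, and the binary forms are over $F$ and satisfy the following
conditions.
\begin{itemize}
\item In $g_6$, the forms $p_0,p_1,p_2$ are independent quadratics. We take
$(d_1,d_2,d_3)=(1,1,1)$.
\item In $g_7$, the forms $\alpha,\pi$ are linear, and $p_1,p_2,\alpha\pi^2$ are
independent cubics whose span contains $\alpha\pi u$ and $\alpha\pi v$. We take
$(d_1,d_2,d_3)=(2,1,1)$.
\end{itemize}
\end{definition}

These matrices are admissible. If $g_6(f)=0$, the coefficient of $p_0$ gives
$f_1=0$, and then the other two coefficients give $f_2=f_3=0$. For $g_7$, let
$\omega$ be a functional on cubics with kernel $\langle
p_1,p_2,\alpha\pi^2\rangle$. It does not kill $\alpha R_2$, since $\det g_7$ is
squarefree. So $\omega(g_7(f))$ is a nonzero constant times the value of
$f_1\bar f_1$ at the zero of $\pi$. Thus $g_7(f)=0$ forces $f_1\in K\pi$, and
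then independence gives $f=0$. We call $T_{g_6}$ and $T_{g_7}$ the
\emph{exceptional tensors}.

\begin{proposition}\label{except}
If $d_3\ge1$, then $k\in\{6,7\}$ and $g$ can be taken to be exceptional.
\end{proposition}
\begin{proof}
Clearly $k\ge6$. On $M_1=\Gamma_1$, the $h_m$ span the tight system of forms
$f\mapsto\omega(g(f))$, where $\omega$ runs over the functionals on $R_{k-4}$
defined over $F$. By Proposition \ref{rankone}, we can fix $\omega$ with
$\omega(g(f))=\N(\phi(f))$ for a nonzero linear form $\phi$.

Suppose $k=6$. The restriction of the system to $\ker\phi$ is tight. Put
$y_0=\phi$, apply Corollary \ref{pencil}, and complete squares. This gives the
basis
\[
\N(y_0),\qquad \N(y_1)+\Tr(by_0\bar y_2),\qquad \N(y_2)+\Tr(ay_0\bar y_1),
\]
so $g=g_6$.

From now on let $k\ge7$. Choose a nonzero form $p$ over $F$, of least degree
$n$, with $\omega(pR_{k-4-n})=0$. Counting dimensions gives $1\le n\le(k-2)/2$.

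\emph{Step 1: $(k,n)\ne(8,3)$.} If $k=8$, then $\dim M_2=2$. For each $e\in M_2$
we have $\phi(ue)\overline{\phi(ve)}=\omega(uv\,g(e))\in F$. So the linear forms
$\phi(ue)$ and $\phi(ve)$ on $M_2$ are dependent, and they have a common zero
$e\ne0$. Then $\omega(g(e)R_2)=0$, where $g(e)$ is a nonzero quadratic form.
Thus $n\le2$.

\emph{Step 2: a rank estimate.} Let $I=\{m:p(t_m)=0\}$ and $J=S\setminus I$.
Write $p=p'\prod_I\pi_m$, and put $z=|I|$ and $y=\deg p'$, so that $n=y+z$.
Dehomogenise at a rational point where $p\ne0$; there is one since $n<k\le q+1$.

The functional $\omega$ factors through $\mathcal O=K[t]/(p)$. By the minimality
of $n$, it kills no nonzero ideal of $\mathcal O$. So the radical of the form
$\omega\circ g$ on $\mathcal O^3$ is $\{f:fg\equiv0\pmod p\}$. Since $\det g$ is
squarefree, $g$ has Smith form $\diag(1,1,\det g)$. The radical therefore has
dimension $z$, and the nondegenerate quotient has dimension $3y+2z$.

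An element of $\Gamma_1$ that maps into the radical equals $p'f'$, where
$f'\in\Gamma_{1+y}$ vanishes in the slots of $I$. So the image of $\Gamma_1$ in
the quotient has dimension at least $k-3-\mu_{1+y}$, in the notation of Lemma
\ref{bound}. A subspace of dimension $w$ in a nondegenerate space of dimension
$D$ has rank at least $2w-D$. Our form has rank one, and hence
\begin{equation}\label{est}
2\mu_{1+y}\ge2|J|-3y-7.
\end{equation}

\emph{Step 3: $y=z=1$.} Put $\delta=|J|-2y-3=(k-2-2n)+(z-1)$. Lemma
\ref{bound}(a) gives $\mu_{1+y}\le\max(0,\delta)$. If $\delta<0$, then $z=0$ and
$k=2n+2$. In that case \eqref{est} gives $n\le3$, against Step 1. So
$\delta\ge0$, and \eqref{est} forces
\[
y\le1,\qquad\mu_{1+y}=\delta.
\]

Suppose $z\ge2$. Then $\delta\ge1$. Equality would require $z=2$ and
$k=2n+2\le8$, against Step 1, so $\delta\ge2$. Lemma \ref{bound}(a) now gives
$\mu_{2+y}\le\delta-2$. By Lemma \ref{bound}(b),
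\[
\dim L_J=\mu_0\ge\delta+2(1+y)=|J|-1.
\]
This makes $I\sqcup J$ a cut, a contradiction.

If $(y,z)=(0,1)$, then $\mu_1=k-4$. But $d_3\ge1$, so $M_1$ projects onto every
$E_m$, and $\mu_1=k-5$. If $(y,z)=(1,0)$, then $\mu_2=k-5$, whereas $\dim
M_2=k-6$. Only $y=z=1$ remains.

\emph{Step 4: the normal form.} Let $I=\{m\}$. Since $\mu_2=k-6=\dim M_2$, we
have $e_{i,m}=0$ whenever $d_i\ge2$. As $g(t_m)$ has rank two, this happens for
only one $i$. Thus $(d_1,d_2,d_3)=(k-5,1,1)$ and $e_1\in M_{k-5}\cap E_J$. Lemma
\ref{bound}(a) gives $1\le8-k$, so $k=7$.

The first row of $g$ is divisible by $\alpha=g_{11}$, which is a nonzero scalar
multiple of $\pi_m$. Changing $e_2$ and $e_3$, we may take
$g=(\alpha)\oplus\gamma$. Write $p=\alpha\pi$. The form $\omega\circ g$ is
nonzero on $R_1e_1$, because $n=2$. As it has rank one, all entries of $\gamma$
lie in $\ker\omega$. This is a three-dimensional space containing $\alpha\pi
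R_1$.

By admissibility, $\N(\nu)\alpha\pi^2+\gamma(w)\ne0$ for all nonzero
$(\nu,w)\in K\oplus K^2$. So the coefficients of $\gamma$ modulo $\alpha\pi^2$
form a tight system on $K^2$. Corollary \ref{pencil} now gives $g=g_7$.
\end{proof}

\subsection{The main theorem}

A nonsingular binary tensor of order three is equivalent to field multiplication
\cite{Dickson}, and hence to a Moore tensor with $r=2$. Combining this with
Theorem \ref{matrix} and Propositions \ref{converse}, \ref{moore} and
\ref{except}, we obtain the classification.

\begin{theorem}\label{main}
Let $q\ge13$. An indecomposable nonsingular binary tensor of order $k\ge3$ over
$\mathbb F_q$ is equivalent to one of the following:
\begin{itemize}
\item a Moore tensor $\Tr\big(x_0W(x_1,\dots,x_{k-1})\big)$;
\item a Moore tensor $\Tr\big(cW(x_1,\dots,x_k)\big)$, with $c\in K^*$;
\item an exceptional tensor $T_{g_6}$, with $k=6$;
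\item an exceptional tensor $T_{g_7}$, with $k=7$.
\end{itemize}
A binary tensor of order at least three is nonsingular if and only if it is an
iterated composition of tensors equivalent to these.
\end{theorem}

\section{Indecomposability and inequivalence}\label{sec:sharp}

\begin{corollary}
For $q\ge13$, there is an indecomposable nonsingular binary tensor of order
$k\ge3$ over $\mathbb F_q$ if and only if $k\le q$.
\end{corollary}
\begin{proof}
A Moore tensor needs $r$ distinct nonzero norms, so its order is at most $q$.
Conversely, consider the Lagrangian of $\Tr(x_0W)$ with $r=k-1$. Let $I\subseteq
J$ satisfy $2\le|I|\le k-2$. A vector of $\langle s_{-1},\dots,s_{r-1}\rangle$
vanishes on $I$ exactly when its even and odd parts are both divisible by
$\prod_I(t-t_m)$. Such vectors form a space of dimension
$\max(0,k-2|I|)<k-|I|-1$. So there is no cut.
\end{proof}

\begin{proposition}
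For all sufficiently large $q$, each exceptional family contains indecomposable
tensors that are not equivalent to a Moore tensor.
\end{proposition}
\begin{proof}
By Result \ref{CGGR}, an indecomposable tensor determines its Lagrangian up to
conjugation and similarities in the slots. So we can distinguish tensors by
their \emph{splittings}. By this we mean decompositions $L=L^+\oplus L^-$ into
nonzero summands, induced by orthogonal decompositions $E_m=E_m^+\oplus E_m^-$.
The projections of a splitting commute with slotwise scalar multiplication.

\emph{Order six.} Take $a=b=1$. The points $(\zeta^3+1:\zeta^2:\zeta)$ with
$\zeta\in F^*$ lie on the cubic $XYZ=Y^3+Z^3$. Six of them lie on a conic when
their parameters have product $1$. The conic is smooth when no three of the
parameters have product $-1$. Such sets of six distinct points exist for large
$q$, and we let $(p_0:p_1:p_2)$ parametrise the conic.

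The radicals of the matrices $g_6(t_m)$ are spanned by the vectors
$(\zeta,-1,-\zeta^2)$, any three of which are independent. This gives
$\rho(I)=|I|$ for $|I|\le3$, so there is no cut. A splitting would decompose
$M_1=K^3$ into two nonzero summands, with each radical inside one of them. This
is impossible for the same reason. On the other hand, every Moore tensor of
order six is split by the parity of the $s_i$.

\emph{Order seven.} Dehomogenise so that $\alpha=1$ and $\pi=t$, and take
$p_i=t^3+b_it^2+a_it+1$. Let $t_1,\dots,t_6\in F^*$ be distinct, with product
$1$ and with no three having product $-1$. Write $\sigma_i$ for their elementary
symmetric functions. Comparing coefficients, we can solve
\[
p_1p_2-\N(a)t^4=\prod_m(t-t_m)
\]
with $a\ne0$ whenever $X^2+\sigma_5X+\sigma_4+\sigma_1$ has distinct roots
$a_1,a_2\in F$. Let $t_1\to0$ with $t_1t_2$ and the other $t_m$ generic. The two
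roots then have different valuations, so they are Laurent series in $t_1$ over a
rational function field over $F$. Hence the generic splitting field is separable
and has constant field $F$. The Lang--Weil bound now provides such $t_m$ for
large $q$.

We have $L=R_2\oplus R_1^2$. A vector $(f,w)$ vanishes in slot $m\le6$ exactly
when $f$ and the quartic $p_1w_1+\bar at^2w_2$ vanish at $t_m$. This quartic is
nonzero for $w\ne0$. So for $I\subseteq\{1,\dots,6\}$ of size $2,3,4,5$, the
vectors vanishing on $I$ form spaces of dimension at most $3,2,1,0$
respectively. Hence there is no cut. The displayed sum is a splitting, with
$\dim E_m^+=1$ for $m\le6$ and $E_7^+=0$.

Suppose that $L$ belongs to a Moore tensor, with parameter $t'$. If $r=7$, the
splitting preserves $\{\ell\in L:t'\ell,t'^2\ell\in L\}=\langle s_0,s_1\rangle$.
This space maps isomorphically onto every $E_m$. So $\dim E_m^+$ is constant, a
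contradiction.

If $r=6$, the same construction applied to $P$ shows that the splitting
preserves $\langle s_0\rangle$ and $\langle s_0,s_1,s_2\rangle$. Thus $\dim
E_m^+$ is constant on $J$, and by orthogonality the splitting is given by
parity. The six slots in $J$ define six points on a conic, through $\langle
s_0,s_2,s_4\rangle$, and six points on a line, through $L^-\cap E_J=\langle
s_1,s_3\rangle$. These two sextuples are projectively equivalent. For $g_7$ they
are $(t_m)$ and $(p_1(t_m)/t_m^2)$. An equivalence between them would give a
nonzero quartic $p_1w_1+t^2w_2$ with six roots, again a contradiction.
\end{proof}

\section{Concluding remarks}

The bound on $q$ enters the classification only through Lemma \ref{norm} with
$r\ge3$. So for $k=4$ the list of indecomposable tensors in Theorem \ref{main}
is valid for every $q$. The cases with $q\le11$ and $k\ge5$ remain open. We have
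also not determined when two members of the same family are equivalent.

Our results do not cover factors of dimension $n\ge3$. Twisted Moore
determinants exist there as well, but the recent examples of Nagy and Zhou
\cite{NZ} show that even order three is more complicated than had been expected.

\section*{Appendix: Proof of Lemma \ref{norm}}

The idea of testing a factorisation on two variables at a time comes from
\cite[Section 7]{AV}.

A factor of $\Delta$ over $F$ cannot have degree one in any pair of variables,
since it would then have a zero. So we may assume that $\Delta$ is irreducible
over $F$. It then suffices to show that $\Delta$ is reducible over $K$.

This is clear for $r=1$. For $r=2$, an absolutely irreducible curve of bidegree
$(2,2)$ either is smooth of genus one or has a unique singular point. In both
cases it has a rational point. Hence $\Delta$ has two conjugate factors of
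bidegree $(1,1)$, and these are defined over $K$.

Let $r\ge3$. Dehomogenise, and write $\Delta=ax^2+bx+c$ with $a,b,c\in
F[y_1,\dots,y_{r-1}]$. Let $\Omega$ be its splitting field over
$F(y_1,\dots,y_{r-1})$. Single out one variable $y=y_i$, and denote the others
by $z$. We claim that $\Omega$ is obtained from a separable quadratic extension
of $F(z)$ by adjoining $y$. By the case $r=2$, every specialisation of $z$ in
$F$ splits over $K$.

Suppose that $q$ is odd, and write $b^2-4ac=\sum_{j=0}^4\delta_jy^{4-j}$. The
coefficient $\delta_0$ is nonzero at every rational $z$. A quartic with
$\delta_0\ne0$ is $\delta_0$ times a square if and only if
\[
8\delta_0^2\delta_3=4\delta_0\delta_1\delta_2-\delta_1^3,\qquad
16\delta_0^2\delta_4=4\delta_0\delta_2^2-\delta_1^2\delta_2-2\delta_0\delta_1\delta_3.
\]
These equations hold at every rational $z$ and have degree at most $12<q$ in
each variable. So they hold identically, which proves the claim.

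Suppose that $q$ is even, so that $q\ge16$. Write $b=b_0y^2+b_1y+b_2$ and
$w=ac$. At each rational $z$, the form $b$ has no zero in $\PG(1,q)$, so
$b_0b_1\ne0$. The field $\Omega$ is the Artin--Schreier extension defined by
$w/b^2$. Let a prime denote differentiation with respect to $y$. When
$b_0b_1\ne0$, we have
\[
w=\xi^2+\xi b+\kappa b^2\ \text{ with $\deg_y\xi\le2$ and $\kappa$ free of $y$}
\iff b\mid w'^2+b_1^2w.
\]
The forward implication follows by differentiating. For the converse take
$\xi=w'/b_1$. Then $w+\xi^2+\xi b$ and its derivative are both divisible by $b$,
so it is divisible by $b^2$.

The coefficients of the remainder of $b_0^3(w'^2+b_1^2w)$ modulo $b$ have degree
seven in the coefficients of $\Delta$. So they have degree at most $14<q$ in
each variable of $z$. They vanish at every rational $z$, and hence identically.
This proves the claim for even $q$.

Every prime divisor of $(\mathbb P^1)^{r-1}$ dominates the $z$-space for some
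choice of $i$. By the claim, $\Omega$ is therefore unramified in codimension
one. By purity of the branch locus, and since $(\mathbb P^1)^{r-1}$ is
geometrically simply connected, $\Omega=K(y_1,\dots,y_{r-1})$. Thus $\Delta$ is
reducible over $K$. \qed
\end{document}
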